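\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}_\varepsilon}
\newcommand{\Om}{\Omega_\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Optimal initial data for a thin-film limit]{Optimal conditions on the initial data for the thin-film limit of the Ginzburg--Landau heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large the initial data can be in the thin-film limit of the Ginzburg--Landau heat flow in a curved domain of thickness $\e$ with the Neumann boundary condition.
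Miura derived the limit problem for data of size $O(\e^{-1/3+\alpha})$ in $L^\infty$ with $\alpha>0$.
We show that his conclusion holds for data of size $o(\e^{-2/3})$ and fails under every larger bound.
More generally, we find the exact threshold in $L^p$ for all $p\in[1,\infty]$ and all dimensions, both for convergence at positive times and for weak convergence in the energy class.
For planar domains the first threshold can contain a logarithm.
At the size $\e^{-2/3}$ the limit starts from a shifted initial value, which we identify.
We also obtain a difference estimate of optimal order on the limit surface, and an estimate after an initial layer that is uniform over all data.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
This paper concerns the Ginzburg--Landau heat flow in a layer of thickness of order $\e$ around a closed hypersurface.
Our purpose is to decide which bounds on the initial data ensure that the solution is described, as $\e\to0$, by the surface equation started from the limit of the averaged data.

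The reduction of reaction-diffusion equations in thin domains goes back to Hale and Raugel \cite{HR}, and curved thin domains were treated in \cite{PRR}.
The work closest to ours is that of Miura \cite{M}.
Motivated by thin nematic films, he justified the limit of the Ginzburg--Landau heat flow for data bounded by $\e^{-1/3+\alpha}$.
Later papers deal with the Cahn--Hilliard equation \cite{MCH}, the $p$-Laplace equation \cite{MpL}, and slow manifolds \cite{KS}.
As far as we know, the bound in \cite{M} has not been improved, and it was not known whether any bound is needed.

The size of the data matters because the average does not see oscillations across the layer.
They disappear in a time of order $\e^2$, but during that time the cubic term transfers a part of them to the average.
For the cubic heat equation on $\mathbb{T}^n$ or $\R^n$, Chevyrev, Oh, and Wang \cite{COW} used a transfer of this kind to prove norm inflation in $B^{s}_{\infty,\infty}$ for $s\leq-2/3$.
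Our exponent $2/3$ has the same origin.

\subsection{Problem settings and main results}
Let $n\geq2$, $N\geq1$, and $\lambda>0$.
We fix a closed connected $C^3$ hypersurface $\Gamma\subset\R^n$ with outer unit normal $\nu$ and principal curvatures $\kappa_1,\dots,\kappa_{n-1}$, and functions $g_0,g_1\in C^1(\Gamma)$ with $g=g_1-g_0>0$.
In
\[
\Om=\{y+r\nu(y)\mid y\in\Gamma,\ \e g_0(y)<r<\e g_1(y)\}
\]
we study the following problem for an $\R^N$-valued function, where $f(a)=|a|^2a$:
\begin{equation}\label{E:GL}
\partial_tu^\e-\Delta u^\e+\lambda f(u^\e)=\lambda u^\e,\qquad \partial_{\nu_\e}u^\e|_{\partial\Om}=0,\qquad u^\e(0)=u_0^\e\in L^2(\Om)^N.
\end{equation}
Here $\partial_{\nu_\e}$ is the outer normal derivative.
The limit problem on $\Gamma$ is
\begin{equation}\label{E:Lim}
\partial_tv-g^{-1}\mathrm{div}_\Gamma(g\nabla_\Gamma v)+\lambda f(v)=\lambda v,\qquad v(0)=v_0\in L^2(\Gamma)^N.
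\end{equation}
Both problems have unique global weak solutions, which belong to $C_tL^2\cap L^2_tH^1\cap L^4_tL^4$ on bounded time intervals \cite[Section 4]{M}.

We write $\bar\eta(y+r\nu(y))=\eta(y)$ for a function $\eta$ on $\Gamma$, and we use the weighted average
\[
\M\varphi(y)=\frac1{\e g(y)}\int_{\e g_0(y)}^{\e g_1(y)}\varphi(y+r\nu(y))J(y,r)\,dr,\qquad J(y,r)=\prod_{i=1}^{n-1}(1-r\kappa_i(y)).
\]
\emph{All norms on $\Om$ are taken with respect to $d\mu=\e^{-1}dx$.}
Thus $\|\varphi\|_p=\e^{-1/p}\|\varphi\|_{L^p(\Om)}$.
The norm of $L^q(0,T;L^p(\mu))$ is denoted by $\|\cdot\|_{q,p}$, and
\[
\|w\|_{X(\tau,T)}=\sup_{\tau\leq t\leq T}\|w(t)\|_2+\Bigl(\int_\tau^T\|\nabla w\|_2^2\,dt\Bigr)^{1/2},\qquad X=X(0,T).
\]
Our basic assumption is condition (b) of \cite{M}:
\begin{equation}\label{E:b}
\M u_0^\e\to v_0\quad\text{weakly in }L^2(\Gamma)^N\text{ as }\e\to0.
\end{equation}
We distinguish convergence at positive times from weak convergence in the energy class:
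\begin{itemize}
\item[(C1)] $\|u^\e-\bar v\|_{2,2}+\|u^\e-\bar v\|_{X(\tau,T)}\to0$ for all $0<\tau<T$;
\item[(C2)] $\M u^\e\to v$ weakly in $Z_T=L^2(0,T;H^1(\Gamma)^N)\cap L^4(0,T;L^4(\Gamma)^N)$ for all $T>0$.
\end{itemize}
Theorem 1.1 of \cite{M} gives (C2) under \eqref{E:b} and
\begin{equation}\label{E:a}
\|u_0^\e\|_\infty\leq c\e^{-1/3+\alpha}\quad\text{for some }\alpha\in(0,1/3].
\end{equation}
Our first result replaces \eqref{E:a} by an integral condition on
\[
\Phi_\e(a)=\min\{|a|,\e^2|a|^3\},\qquad a\in\R^N.
\]

\begin{theorem}\label{T:Conv}
Assume \eqref{E:b} and $\|\Phi_\e(u_0^\e)\|_1\to0$.
Then \emph{(C1)} holds.
If in addition $\|\Phi_\e(u_0^\e)\|_2$ is bounded, then \emph{(C2)} holds.
In particular, both hold under \eqref{E:b} if $\|u_0^\e\|_6=o(\e^{-2/3})$.
\end{theorem}

Next we find all admissible bounds in Lebesgue norms.
Given numbers $A_\e>0$, we say that the bound $\|u_0^\e\|_p\leq A_\e$ \emph{guarantees} (C1), or (C2), if that statement holds for all $v_0$ and all families $u_0^\e\in L^2(\Om)^N$ that satisfy the bound and \eqref{E:b}.
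Put
\[
\ell=|\log\e|^{1/2},\qquad \beta_p=\min\Bigl\{1-\frac1p,\ \frac1p-\frac13\Bigr\},
\]
\[
\Theta_p=\begin{cases}\e^{-2/3}&(3\leq p\leq\infty),\\ \e^{-1+1/p}&(1\leq p<3,\ n\geq3),\\ \e^{-1+1/p}\,\ell^{\beta_p}&(1\leq p<3,\ n=2),\end{cases}
\qquad
\Theta_p^*=\begin{cases}\e^{-1+2/p}&(n\geq3),\\ \e^{-5/6+1/p}&(n=2).\end{cases}
\]

\begin{theorem}\label{T:Thr}
Let $1\leq p\leq\infty$.
For every choice of $\Gamma$, $g_0$, $g_1$, $N$, and $\lambda$, the bound $\|u_0^\e\|_p\leq A_\e$
\begin{itemize}
\item[(i)] guarantees \emph{(C1)} if and only if $A_\e=o(\Theta_p)$;
\item[(ii)] guarantees \emph{(C2)} if and only if either $6\leq p\leq\infty$ and $A_\e=o(\e^{-2/3})$, or $2\leq p<6$ and $A_\e=O(\Theta_p^*)$.
\end{itemize}
If the condition in \emph{(i)} fails, then the bound does not even guarantee that $\M u^\e\to v$ in the sense of distributions on $\Gamma\times(0,\infty)$.
\end{theorem}

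In particular, \eqref{E:a} cannot be dropped, and its optimal form is $\|u_0^\e\|_\infty=o(\e^{-2/3})$.
We now describe what happens at this size.
Let $S(t)$ be the Neumann heat semigroup of $\Om$, and let
\[
P\varphi=\overline{\M\varphi/\M1},\qquad Q\varphi=\varphi-P\varphi.
\]
For a function $W(y,\zeta)$ on $\Gamma\times(0,1)$, let $W^\e$ be the function on $\Om$ whose value at the point $y+\e(g_0(y)+\zeta g(y))\nu(y)$ is $W(y,\zeta)$.

\begin{theorem}\label{T:Crit}
Assume \eqref{E:b} and $\|u_0^\e\|_6=O(\e^{-2/3})$.
Then
\[
d^\e=\int_0^1\M f\bigl(S(t)Qu_0^\e\bigr)\,dt
\]
is bounded in $L^2(\Gamma)^N$.
Along any sequence $\e\to0$ on which $d^\e$ has a weak limit $d$, statements \emph{(C1)} and \emph{(C2)} hold for the solution $v$ of \eqref{E:Lim} with initial value $v_0-\lambda d$.

Suppose further that $\|\e^{2/3}u_0^\e-W^\e\|_3\to0$, where $W\in L^6(\Gamma\times(0,1))^N$ and $\int_0^1W\,d\zeta=0$.
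Then the whole family $d^\e$ converges weakly to
\begin{equation}\label{E:Shift}
d=g^2\int_0^\infty\!\!\int_0^1f\bigl(e^{s\partial_\zeta^2}W\bigr)\,d\zeta\,ds,
\end{equation}
where $e^{s\partial_\zeta^2}$ is the Neumann heat semigroup of $(0,1)$.
\end{theorem}

Hence a given family of critical size has the expected limit if and only if $d^\e\to0$ weakly.
For $W=b(y)(\cos\pi\zeta+\cos2\pi\zeta)$, which is the combination of modes used in \cite{COW}, formula \eqref{E:Shift} gives $d=g^2f(b)/(8\pi^2)$.
Take $u_0^\e=\e^{-2/3}QW^\e$ and note that $f$ maps $L^6$ onto $L^2$.
It follows that \emph{every} weak solution of \eqref{E:Lim} is a thin-film limit of solutions with $\M u_0^\e=0$.

Our last two results are difference estimates.

\begin{theorem}\label{T:Sur}
For all $u_0^\e\in L^6(\Om)^N$, $v_0\in L^2(\Gamma)^N$, and $T>0$,
\begin{multline}\label{E:Sur}
\|\M u^\e-v\|_{C([0,T];L^2(\Gamma))}+\|\nabla_\Gamma(\M u^\e-v)\|_{L^2(0,T;L^2(\Gamma))}\\
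\leq ce^{c(1+\lambda)T}\bigl(\|\M u_0^\e-v_0\|_{L^2(\Gamma)}+\e\|u_0^\e\|_2+\lambda\e^2\|u_0^\e\|_6^3\bigr),
\end{multline}
where $c$ is independent of the small parameter $\e$, of $\lambda$ and $T$, and of the data.
\end{theorem}

Under \eqref{E:a} this gives the rate $\e^{2/3+\alpha}$, in place of the rate $\e^{3\alpha}$ of \cite[Theorem 1.2]{M}.
Each of the last two terms in \eqref{E:Sur} is of optimal order (Remark \ref{R:Opt}).

\begin{theorem}\label{T:All}
There is $c_*>0$ with the following property.
Let $\e$ be small, $u_0^\e\in L^2(\Om)^N$ be arbitrary, and $c_*\e^2|\log\e|\leq\tau<T$.
Let $v_\tau$ solve the equation in \eqref{E:Lim} for $t>\tau$ with $v_\tau(\tau)=\M u^\e(\tau)$.
Then
\[
\|u^\e-\bar v_\tau\|_{X(\tau,T)}\leq C\e\tau^{-1/2},
\]
where $C$ is independent of $\e$, $\tau$, and $u_0^\e$.
\end{theorem}

Thus large data can destroy the initial condition of the limit problem, but not its equation.

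\subsection{Idea of proof}
The error in the average of $f(u^\e)$ is estimated in \cite{M} by the maximum principle, which keeps the initial amplitude for all times.
We instead write $u^\e=U+H+z$, where $U$ solves \eqref{E:GL} with data $Pu_0^\e$ and $H=e^{\lambda t}S(t)Qu_0^\e$.
Subtracting a rough linear evolution is a familiar device (see e.g. \cite{DD}).
The function $U$ is handled by \cite[Theorem 1.3]{M}.
The monotonicity of $f$ bounds $z$ by space-time norms of $H$, and these gain a factor $\e^{2/3}$ from the short lifetime of $H$.
The part of the data above the level $1/\e$ is removed by $L^1$-stability, which explains the form of $\Phi_\e$.
The use of $L^1$ together with data whose heat extension lies in $L^3$ comes from the theory of absorption equations with measure data \cite{BP,BF}.

For the necessity we place narrow positive bumps in the layer and subtract their averages.
The cubic term absorbs more of the bumps than of the averages, so a negative mass is left.
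We control the remainder by comparing a Duhamel integral with the linear solution, in the manner of Weissler \cite{W}.

If $n=2$, then $\Gamma$ is a curve and cubic absorption is critical on it.
A concentrated mass then decays logarithmically, as is known on the line \cite{GV}.
We prove a version of this fact that is uniform in $\e$: changing the data on a piece of length $\e$ changes the solution at positive times by only $O(1/\ell)$ in $L^1$.
This is the source of the logarithm in $\Theta_p$.

\subsection{Organization of the paper}
Section \ref{S:Pre} collects the facts taken from \cite{M}.
Linear and nonlinear estimates are given in Sections \ref{S:Heat} and \ref{S:Weak}.
We prove Theorems \ref{T:Conv}--\ref{T:Crit} in Section \ref{S:TFL}, and Theorems \ref{T:Sur} and \ref{T:All} in Section \ref{S:Diff}.
The proofs of Lemmas \ref{L:Gauss}, \ref{L:Small}, and \ref{L:Prof} are postponed to Section \ref{S:Aux}.

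\section{Preliminaries}\label{S:Pre}

\subsection{Basic notations}
The parameter $\e$ is always small.
Constants $c$ depend only on $\Gamma$, $g_0$, $g_1$, and $N$, while constants $C$ may also depend on $\lambda$, $T$, and $p$.
We write $\asymp$ for two-sided bounds that are uniform in $\e$.
The inner product of $L^2(\mu)$ is $\la\cdot,\cdot\ra$, the characteristic function of $E$ is $\chi_E$, and $B(x,R)$ is a Euclidean ball.
We set $a^\pm=\max\{\pm a,0\}$.
The normal segment of $\Om$ over a point of $\Gamma$ is called a \emph{fiber}.

\subsection{Weighted average operator}
We recall the following from \cite[Sections 2 and 5]{M}.
The vector $\nabla\bar\eta(y+r\nu(y))$ is obtained from $\nabla_\Gamma\eta(y)$ by dividing its component in the $i$-th principal direction by $1-r\kappa_i(y)$.
Moreover, $\|\bar\eta\|_p\asymp\|\eta\|_{L^p(\Gamma)}$, $\la\varphi,\bar\eta\ra=\int_\Gamma g\M\varphi\cdot\eta$, and
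\begin{gather}
\|\M\varphi\|_{L^p(\Gamma)}\leq c\|\varphi\|_p,\qquad\|\M\varphi\|_{H^1(\Gamma)}\leq c(\|\varphi\|_2+\|\nabla\varphi\|_2),\label{E:Ave}\\
\Bigl|\la\nabla\varphi,\nabla\bar\eta\ra-\int_\Gamma g\nabla_\Gamma\M\varphi:\nabla_\Gamma\eta\Bigr|\leq c\e(\|\varphi\|_2+\|\nabla\varphi\|_2)\|\nabla_\Gamma\eta\|_{L^2(\Gamma)}.\label{E:Dir}
\end{gather}
Since $J$ is a polynomial in $r$ with $C^1$ coefficients and $J(y,0)=1$, we also have
\begin{equation}\label{E:One}
\|\M1-1\|_{C^1(\Gamma)}\leq c\e.
\end{equation}
The operator $P$ is the mean over each fiber with respect to $J\,dr$.
It is an orthogonal projection in $L^2(\mu)$ and a contraction in every $L^p(\mu)$, and $\M Q=0$.

\begin{lemma}\label{L:PQ}
For $\varphi\in H^1(\Om)^N$ we have $\|Q\varphi\|_2\leq c\e\|\nabla Q\varphi\|_2$ and
\[
|\la\nabla P\varphi,\nabla Q\varphi\ra|\leq c\e\|\nabla P\varphi\|_2\|\nabla Q\varphi\|_2,\qquad\|\nabla P\varphi\|_2+\|\nabla Q\varphi\|_2\leq2\|\nabla\varphi\|_2.
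\]
\end{lemma}

\begin{proof}
The first bound is the Poincar\'e inequality on the fibers.
The second follows from it and from \eqref{E:Dir} applied to $Q\varphi$ and $\eta=\M\varphi/\M1$.
Expanding $\|\nabla P\varphi+\nabla Q\varphi\|_2^2$ then gives the third.
\end{proof}

\subsection{Limit problem}
Theorem 1.3 of \cite{M} states that, for all $L^2$ data,
\begin{equation}\label{E:Miura}
\|u^\e-\bar v\|_X\leq ce^{c(1+\lambda)T}\bigl(\|u_0^\e-\bar v_0\|_2+\e\|v_0\|_{L^2(\Gamma)}\bigr).
\end{equation}
From now on $u[\varphi]$ denotes the solution of \eqref{E:GL} with initial value $\varphi$.

\begin{lemma}\label{L:Red}
\emph{(i)} If \eqref{E:b} holds, then $\|u[Pu_0^\e]-\bar v\|_{2,2}\to0$ for every $T$.

\emph{(ii)} If $\|u^\e-\bar v\|_{2,2}\to0$ for every $T$, then \emph{(C1)} holds.
If in addition $\M u^\e$ is bounded in every $Z_T$, then \emph{(C2)} holds.
\end{lemma}

\begin{proof}
(i) Let $v^\e$ solve \eqref{E:Lim} with data $\M u_0^\e/\M1$, which tend weakly to $v_0$.
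By \eqref{E:Miura}, it suffices to show that $v^\e\to v$ in $L^2(\Gamma\times(0,T))$.
The energy estimate bounds $v^\e$ in $Z_T$, and the equation then bounds $\partial_tv^\e$ in $Z_T'$.
By the Aubin--Lions lemma, a subsequence converges in $L^2$ and almost everywhere, so $f(v^\e)$ converges weakly in $L^{4/3}$ to $f$ of the limit.
The limit is a weak solution with data $v_0$, and it equals $v$ by uniqueness.
This is the argument of \cite[Section 6.3]{M} without a residual term.

(ii) Choose $s_\e\in(0,\tau)$ with $\|u^\e(s_\e)-\bar v(s_\e)\|_2\to0$, and apply \eqref{E:Miura} from time $s_\e$.
This gives (C1).
By \eqref{E:Ave} and \eqref{E:One}, $\M u^\e\to v$ in $L^2(\Gamma\times(0,T))$, which identifies every weak limit point in $Z_T$.
\end{proof}

\section{Neumann heat semigroup}\label{S:Heat}

\subsection{Decay of oscillations}
The semigroup $S(t)$ is positive, preserves integrals, and is contractive in each $L^p(\mu)$.
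It does not commute with $Q$, but the defect is small.

\begin{lemma}\label{L:Decay}
There is $\gamma\in(0,1)$ such that, with $\omega(t)=\min\{1,e^{-\gamma t/\e^2}+\e^2t^{-1/2}\}$,
\begin{align}
\|S(t)Q\varphi\|_p^p&\leq c\,\omega(t)^{\min\{2,2p-2\}}\|\varphi\|_p^p\qquad(1\leq p\leq6),\label{E:Decay}\\
\|PS(\cdot)Q\varphi\|_X&\leq c\e\|\varphi\|_2.\label{E:PSQ}
\end{align}
\end{lemma}

\begin{proof}
Let $\partial_tw-\Delta w=G$ with the Neumann condition.
Testing with $Qw$ and using Lemma \ref{L:PQ} and Young's inequality, we find $\gamma\in(0,1)$ such that
\begin{equation}\label{E:Qw}
\frac d{dt}\|Qw\|_2^2+\frac{4\gamma}{\e^2}\|Qw\|_2^2\leq c\e^2\|\nabla w\|_2^2+2\la G,Qw\ra.
\end{equation}
For $w=S(t)\varphi$ we have $G=0$ and $\|\nabla w(t)\|_2^2\leq t^{-1}\|\varphi\|_2^2$.
Solving \eqref{E:Qw} on $(t/2,t)$ gives $\|QS(t)\varphi\|_2\leq c\omega(t)\|\varphi\|_2$.
By duality this is \eqref{E:Decay} for $p=2$.
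The other cases follow by interpolation, since $S(t)Q$ has norm at most $2$ in $L^1$ and $L^\infty$.

For $w=S(t)Q\varphi$, testing with $Pw$ gives $\frac d{dt}\|Pw\|_2^2+\|\nabla Pw\|_2^2\leq c\e^2\|\nabla w\|_2^2$.
As $Pw(0)=0$ and $\|\nabla w\|_{2,2}\leq\|\varphi\|_2$, we obtain \eqref{E:PSQ}.
\end{proof}

For $1\leq R\leq\e^{-2}$ we have
\begin{equation}\label{E:omega}
\int_0^T\omega\,dt\leq c(1+\sqrt T)\e^2,\qquad\int_{R\e^2}^1\omega^2\,dt\leq c\e^2(e^{-2\gamma R}+\e^2\ell^2).
\end{equation}
The first inequality and \eqref{E:Decay} yield
\begin{equation}\label{E:Key}
\|S(\cdot)Q\varphi\|_{3,p}^3\leq c(1+\sqrt T)\e^2\|\varphi\|_p^3\qquad(p=3,6).
\end{equation}

\subsection{Heat kernel bounds}
Put $V(R)=R^{n-1}\min\{1,R/\e\}$, so that $\mu(\Om\cap B(x,R))\leq cV(R)$.
Let $k_t$ be the kernel of $S(t)$ with respect to $\mu$.

\begin{lemma}\label{L:Gauss}
For $0<t\leq1$ and $x,x'\in\Om$,
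\begin{equation}\label{E:Gauss}
k_t(x,x')\leq\frac c{V(\sqrt t)}e^{-|x-x'|^2/(ct)},\qquad\int k_t(x,x')|x-x'|\,d\mu(x')\leq c_1\sqrt t,
\end{equation}
with $c_1$ independent of $\e$.
If $0<R\leq1$ and $\int_{B(x,R)}|\varphi|\,d\mu\leq M$ for all $x$, then
\begin{equation}\label{E:Morrey}
\|S(t)\varphi\|_\infty\leq cM/V(\min\{\sqrt t,R\})\qquad(t>0).
\end{equation}
\end{lemma}

\subsection{Planar domains}
When $n=2$, we cut $\Gamma$ into arcs of length between $\e$ and $2\e$.
The union $E_i$ of the fibers over the $i$-th arc is called a \emph{cell}.
Then $\mu(E_i)\asymp\e$, and $Q$ commutes with multiplication by $\chi_{E_i}$.
We set
\[
\Lambda(\varphi)=\max_i\Bigl(\e^{-1}\int_{E_i}|\varphi|^{3/2}\,d\mu\Bigr)^{2/3}.
\]

\begin{lemma}
If $n=2$, then
\begin{alignat}{2}
\|S(\cdot)Q\varphi\|_{3,3}^3&\leq C\e^2\Lambda(\varphi)^{3-p}\|\varphi\|_p^p&\qquad&(3/2\leq p\leq3),\label{E:Pl3}\\
\|S(\cdot)Q\varphi\|_{3,6}&\leq C\e^{5/6-1/p}\|\varphi\|_p&&(2\leq p\leq6).\label{E:Pl6}
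\end{alignat}
\end{lemma}

\begin{proof}
Let $w=Q\varphi$, $h=S(t)w$, and $\Lambda=\Lambda(\varphi)$, so that $\Lambda(w)\leq2\Lambda$.
From $|h|^{3/2}\leq S(t)|w|^{3/2}$ and \eqref{E:Morrey} with $R=\e$ we get
\[
|h(t)|\leq c\Lambda\max\{1,(\e^2/t)^{2/3}\}.
\]
For $t\geq\e^2$ this and \eqref{E:Decay} give $\|h(t)\|_3^3\leq c\Lambda^{3-p}\omega(t)\|\varphi\|_p^p$, which we integrate by \eqref{E:omega}.
For $t\leq\e^2$ we follow the method of Hedberg \cite{H}.
By \eqref{E:Gauss}, $|h|\leq cw^*$, where $w^*$ is the Hardy--Littlewood maximal function of $w$ extended by zero to $\R^2$.
Splitting the time integral where the two bounds for $h$ agree, we find
\[
\int_0^{\e^2}|h|^3\,dt\leq c\e^2\min\{(w^*)^3,(\Lambda w^*)^{3/2}\}\leq c\e^2\Lambda^{3-p}(w^*)^p.
\]
The maximal theorem now gives \eqref{E:Pl3}.

By \eqref{E:Key} and interpolation, it is enough to prove \eqref{E:Pl6} for $p=2$.
For $t\leq\e^2$ and $1\leq q\leq6$, \eqref{E:Gauss} implies $\|S(t)\psi\|_6\leq c(\e/t)^{1/q-1/6}\|\psi\|_q$.
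So, for $q$ near $2$, the sublinear map $\psi\mapsto\|S(\cdot)\psi\|_6$ into functions on $(0,\e^2)$ is of weak type $(q,s)$ with norm at most $c\e^{1/s}$, where $1/s=1/q-1/6$.
The Marcinkiewicz theorem yields $\int_0^{\e^2}\|h\|_6^3\,dt\leq c\e\|\varphi\|_2^3$.
For $t>\e^2$ we use $\|h(t)\|_6\leq c\e^{-1/3}\omega(t-\e^2)\|\varphi\|_2$ and \eqref{E:omega}.
\end{proof}

\section{Properties of weak solutions}\label{S:Weak}

\subsection{Stability}
For $a,b\in\R^N$,
\begin{equation}\label{E:Mono}
(f(a)-f(b))\cdot(a-b)\geq\tfrac12(|a|^2+|b|^2)|a-b|^2\geq\tfrac14|a-b|^4,
\end{equation}
because the first two expressions differ by $\frac12(|a|^2-|b|^2)^2$.
Testing the difference of two equations with the difference of the solutions therefore gives
\begin{equation}\label{E:L2}
\|u[\varphi]-u[\psi]\|_X+\|u[\varphi]-u[\psi]\|_{4,4}^2\leq C\|\varphi-\psi\|_2.
\end{equation}

We use Kato's inequality in the following standard form.
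If $z$ is a bounded weak Neumann solution of $\partial_tz-\Delta z=G$ with bounded $G$, then $\partial_t|z|-\Delta|z|\leq G\cdot z/|z|$ against all nonnegative test functions in $H^1(\Om)$, the right-hand side being zero where $z=0$.
To see this, test with $\psi z(|z|^2+s^2)^{-1/2}$ for bounded $\psi\geq0$ and let $s\to0$.
Similarly, $\partial_t\rho-\Delta\rho\leq G$ implies $\partial_t\rho^+-\Delta\rho^+\leq G\chi_{\{\rho>0\}}$.

Solutions with bounded data are bounded \cite[Lemma 4.6]{M}.
In the next two proofs we may assume that the data are bounded.
Indeed, applying $S(1/k)$ to the data makes them bounded and does not increase the norms on the right-hand sides, and \eqref{E:L2} allows us to let $k\to\infty$.

\begin{lemma}
Let $\varphi,\psi\in L^2(\Om)^N$ and $\rho=e^{-\lambda t}|u[\varphi]-u[\psi]|$.
For $0\leq s<t$,
\begin{gather}
\rho(t)\leq S(t-s)\rho(s),\qquad\|\rho(t)\|_1+\frac\lambda4\int_s^t\|\rho\|_3^3\leq\|\rho(s)\|_1,\label{E:L1}\\
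\|u[\varphi](t)\|_\infty^2\leq1+(2\lambda t)^{-1}.\label{E:Univ}
\end{gather}
\end{lemma}

\begin{proof}
Kato's inequality and \eqref{E:Mono} give $\partial_t\rho-\Delta\rho+\frac\lambda4\rho^3\leq0$.
Comparison and integration yield \eqref{E:L1}.
Also, $|u[\varphi]|$ is a subsolution of the scalar equation, and $(1-e^{-2\lambda t})^{-1/2}$ is a solution that is infinite at $t=0$.
Comparing them gives \eqref{E:Univ}.
\end{proof}

\begin{lemma}\label{L:Pert}
Let $\varphi,w\in L^2(\Om)^N$, $U=u[\varphi]$, $H=e^{\lambda t}S(t)w$, and $z=u[\varphi+w]-U-H$.
Then
\begin{align}
\|z\|_{3,3}^3&\leq C\bigl(\|\varphi\|_1^{2/3}\|H\|_{3,3}+\|H\|_{3,3}^3\bigr),\label{E:z1}\\
\|z\|_X+\|z\|_{4,4}^2&\leq C\bigl(\|\varphi\|_2^{2/3}\|H\|_{3,6}+\|H\|_{3,6}^3\bigr).\label{E:z2}
\end{align}
\end{lemma}

\begin{proof}
We have $z(0)=0$ and $\partial_tz-\Delta z+\lambda F=\lambda z$ with $F=f(U+H+z)-f(U)$.
Add and subtract $f(U+H)$.
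By \eqref{E:Mono} and $|f(U+H)-f(U)|\leq c(|U|^2|H|+|H|^3)$,
\begin{equation}\label{E:F1}
F\cdot z\geq\tfrac14|z|^4-c(|U|^2|H|+|H|^3)|z|.
\end{equation}
We insert this in Kato's inequality and integrate.
Since $\|U\|_{3,3}^3\leq C\|\varphi\|_1$ by \eqref{E:L1}, H\"older's inequality gives \eqref{E:z1}.

By \eqref{E:Mono} we may replace $\frac14|z|^4$ in \eqref{E:F1} by $\frac18|z|^4+\frac14|U+H|^2|z|^2$.
Considering the cases $|U|\leq2|H|$ and $|U|>2|H|$, we see that $|U|^2|H|\leq4|H|^3+2|U||H||U+H|$.
Hence Young's inequality gives
\begin{equation}\label{E:F2}
F\cdot z\geq\tfrac18|z|^4-c|U|^2|H|^2-c|H|^3|z|.
\end{equation}
Testing with $z$, we bound the left-hand side of \eqref{E:z2} by $C(\|U\|_{6,3}\|H\|_{3,6}+\|H\|_{3,6}^3)$.
Finally, $\|U\|_{6,3}\leq\|U\|_{\infty,2}^{1/3}\|U\|_{4,4}^{2/3}\leq C\|\varphi\|_2^{2/3}$ by \eqref{E:L2}.
\end{proof}

\subsection{Influence of a single cell}

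\begin{lemma}\label{L:Cell}
Let $n=2$.
Suppose that $\varphi,\psi\in L^2(\Om)^N$ agree outside one cell and $\|\varphi-\psi\|_1\leq\ell$.
Then $\|u[\varphi](t)-u[\psi](t)\|_1\leq C/\ell$ for $\e\leq t\leq T$.
\end{lemma}

\begin{proof}
Let $\rho$ be as in \eqref{E:L1} and fix $x_0$ in the cell.
Put $M(t)=\|\rho(t)\|_1$ and $I(t)=\int|x-x_0|\rho(t)\,d\mu$.
The function $M$ is nonincreasing, and we may assume $M(\e)>0$.
By \eqref{E:L1} and \eqref{E:Gauss},
\begin{equation}\label{E:Mom}
I(t)\leq I(s)+c_1\sqrt t\,M(s)\qquad(0\leq s\leq t\leq1).
\end{equation}
Since $V(R)\leq R$, we have $M\leq cR^{2/3}\|\rho\|_3+I/R$ for all $R>0$.
The choice $R=2I/M$ gives
\begin{equation}\label{E:Nash}
M^5\leq cI^2\|\rho\|_3^3.
\end{equation}
Let $t_k=4^k\e^2$ and $Y_k=\max\{M(t_k),I(t_k)/(4c_1\sqrt{t_k})\}$, as long as $t_k\leq\e$.
By \eqref{E:Mom} we have $Y_0\leq c\ell$, and $I\leq6c_1\sqrt{t_k}\,Y_k$ on $[t_k,t_{k+1}]$.
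In particular, the second entry in the definition of $Y_{k+1}$ is at most $\frac34Y_k$.

Suppose that $Y_{k+1}>\frac34Y_k$.
Then $Y_{k+1}=M(t_{k+1})$, so $M>\frac34Y_k$ on $[t_k,t_{k+1}]$, and \eqref{E:Nash} gives $\|\rho\|_3^3\geq Y_k^3/(ct_k)$ there.
By \eqref{E:L1}, $Y_{k+1}\leq Y_k-Y_k^3/C$.
Thus, whether or not $Y_{k+1}>\frac34Y_k$, we have
\[
Y_{k+1}^{-2}\geq Y_k^{-2}+C^{-1}\min\{Y_k^{-2},1\}.
\]
Therefore $Y_k\leq1$ after $O(\log\ell)$ steps, and from then on $Y_k^{-2}$ grows at least linearly in $k$.
The largest $k$ with $t_k\leq\e$ is of order $\ell^2$.
Hence $M(\e)\leq C/\ell$, which proves the lemma.
\end{proof}

\section{Thin-film limit problem}\label{S:TFL}

\subsection{A criterion for convergence}

\begin{lemma}\label{L:Cri}
Assume \eqref{E:b}.
Let $Qu_0^\e=Q\varphi_1+Q\varphi_2$, where $\varphi_1,\varphi_2\in L^2(\Om)^N$ depend on $\e$, and put $H=e^{\lambda t}S(t)Q\varphi_1$.
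\begin{itemize}
\item[(i)] If $\|H\|_{3,3}+\|\varphi_2\|_1\to0$, then $\|u^\e-\bar v\|_{2,2}\to0$.
\item[(ii)] If $\|H\|_{3,6}+\e\|\varphi_1\|_2+\|\varphi_2\|_2$ is bounded, then so are $\|u^\e-H\|_X$, $\|u^\e-H\|_{4,4}$, and $\|\M u^\e\|_{Z_T}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{E:b}, $\|Pu_0^\e\|_2$ is bounded.
Apply Lemma \ref{L:Pert} with $\varphi=Pu_0^\e$ and $w=Q\varphi_1$, and write
\[
u^\e=U+H+z+\bigl(u[\varphi+w+Q\varphi_2]-u[\varphi+w]\bigr).
\]
In case (i), \eqref{E:L1} and \eqref{E:z1} give $\|u^\e-U\|_{3,3}\to0$, and we conclude by Lemma \ref{L:Red} (i).
In case (ii), the bounds for $u^\e-H$ follow from \eqref{E:L2} and \eqref{E:z2}.
Furthermore, $\|PH\|_X$ is bounded by \eqref{E:PSQ}, and $\|PH\|_{4,4}\leq\|PH\|_{\infty,2}^{1/4}\|H\|_{3,6}^{3/4}$.
Since $\M H=\M PH$, the last claim follows from \eqref{E:Ave}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Conv}]
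Let $\varphi_1=u_0^\e\chi_{\{|u_0^\e|\leq1/\e\}}$ and $\varphi_2=u_0^\e-\varphi_1$.
Then $\e\|\varphi_1\|_2\leq c$ and $\Phi_\e(u_0^\e)=\e^2|\varphi_1|^3+|\varphi_2|$.
By \eqref{E:Key},
\[
\|H\|_{3,3q}^3+\|\varphi_2\|_q\leq C\|\Phi_\e(u_0^\e)\|_q\qquad(q=1,2).
\]
The theorem follows from Lemmas \ref{L:Cri} and \ref{L:Red} (ii).
\end{proof}

\subsection{Sufficiency of the bounds}

\begin{proof}[Proof of the sufficiency in Theorem \ref{T:Thr}]
We have $\Phi_\e(a)\leq\e^{s-1}|a|^s$ for $1\leq s\leq3$.
Hence
\[
\|\Phi_\e(u_0^\e)\|_q\leq c(\e^{1-1/s}\|u_0^\e\|_p)^s,\qquad s=\min\{3,p/q\},\quad q=1,2,\quad p\geq q.
\]
For $2\leq p<6$ we also have $\Theta_p^*=o(\e^{-\min\{2/3,1-1/p\}})$.
Thus Theorem \ref{T:Conv} settles all cases but two, both with $n=2$.
The first is (ii) with $2\leq p<6$.
There (C1) holds by Theorem \ref{T:Conv}, and the bound in $Z_T$ needed for (C2) follows from \eqref{E:Pl6} and Lemma \ref{L:Cri} (ii) with $\varphi_1=u_0^\e$ and $\varphi_2=0$.

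The second is (i) with $1<p<3$.
Put $b_i=\e^{p-1}\int_{E_i}|u_0^\e|^p\,d\mu$.
The assumption says that $b=\sum_ib_i=o(\ell^{p\beta_p})$.
Call $E_i$ \emph{bad} if $b_i>b_*=\ell^{p\beta_p-1}$.
The number $K$ of bad cells is at most $b/b_*=o(\ell)$.
Let $\varphi$ be zero on the bad cells and equal to $u_0^\e$ elsewhere, and let $\tilde u=u[Pu_0^\e+Q\varphi]$.

We pass from the data of $u^\e$ to those of $\tilde u$ by changing one bad cell at a time.
By H\"older's inequality each change has $L^1$-norm at most $c\ell^{\beta_p}\leq\ell$.
So \eqref{E:Univ}, \eqref{E:L1} for $t\leq\e$, and Lemma \ref{L:Cell} for $t\geq\e$ give
\[
\|u^\e-\tilde u\|_{2,2}^2\leq C\int_0^Tt^{-1/2}\|u^\e-\tilde u\|_1\,dt\leq CK(\e^{1/2}\ell+\ell^{-1})\to0.
\]
It remains to verify the hypothesis of Lemma \ref{L:Cri} (i) for $\tilde u$.

If $p\geq3/2$, then $b_*=\ell^{-p/3}$ and $b=o(\ell^{1-p/3})$.
Take $\varphi_1=\varphi$ and $\varphi_2=0$.
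Since $\Lambda(\varphi)\leq c\e^{-1}b_*^{1/p}$, \eqref{E:Pl3} gives
\[
\|H\|_{3,3}^3\leq Cb_*^{3/p-1}b=C\ell^{p/3-1}b\to0.
\]

If $p<3/2$, then $b_*=\ell^{p-2}$ and $b=o(\ell^{p-1})$.
Take $\varphi_1=\varphi\chi_{\{|\varphi|\leq\ell/\e\}}$ and $\varphi_2=\varphi-\varphi_1$.
Then $\|\varphi_2\|_1\leq\ell^{1-p}b\to0$.
On the cells that are not bad we have $\e^{1/2}\int_{E_i}|\varphi_1|^{3/2}\,d\mu\leq\ell^{3/2-p}b_i$.
Hence \eqref{E:Pl3} with exponent $3/2$ gives
\[
\|H\|_{3,3}^3\leq C\ell^{3-2p}b_*b=C\ell^{1-p}b\to0.
\]
In both cases $\|u^\e-\bar v\|_{2,2}\to0$, and (C1) follows from Lemma \ref{L:Red} (ii).
\end{proof}

\subsection{Necessity of the bounds}
A scalar solution multiplied by a fixed unit vector solves the system.
In this subsection we may therefore take $N=1$.
We also take $T=1$.

\begin{lemma}\label{L:Bump}
There are $c_0,\sigma_0,\theta_0\in(0,1)$, independent of $\e$, with the following property.
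Let $\e^{1/2}\leq\sigma\leq\sigma_0$, $a>0$, $K\in\mathbb N$, and $m=a^3\sigma^{n-1}\e^{n-2}$.
Assume
\begin{equation}\label{E:Par}
\max\{a,\,Km,\,K\e^{n-1}\}\leq\theta_0,\qquad\text{and}\quad m\ell\leq\theta_0\ \text{ if }n=2.
\end{equation}
Then there is a bounded function $u_0$ with $\M u_0=0$ such that $u=u[u_0]$ satisfies
\begin{align}
\|u_0\|_p&\leq ca(\sigma\e)^{-1}(K\sigma^n\e^{n-1})^{1/p}\qquad(1\leq p\leq\infty),\label{E:B0}\\
\int u(t)\,d\mu&\leq-c_0Km\qquad(\e^2\leq t\leq1),\label{E:B1}\\
\|\nabla Pu\|_{2,2}&\geq C^{-1}m(K\e^{1-n})^{1/2}-C\e\|u_0\|_2.\label{E:B2}
\end{align}
\end{lemma}

\begin{proof}
The constants below do not depend on $\sigma$, $a$, or $K$, nor on $\sigma_0$ and $\theta_0$ once these are small.

\textbf{Step 1:} we define the data and study their linear evolution.
Put $\delta=\sigma\e$, $A=a/\delta$, and $V_0=V(\delta)=\sigma^n\e^{n-1}$, so that $m=A^3\delta^2V_0$.
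Choose $y_1,\dots,y_K\in\Gamma$ at mutual distance at least $D$, where $D\leq1$ and $D^{n-1}\asymp1/K$.
By \eqref{E:Par}, $D/\e$ is as large as we wish if $\theta_0$ is small.
Let $x_i$ be the midpoint of the fiber over $y_i$.
For small $\sigma_0$ the balls $B(x_i,\delta)$ lie in $\Om$, and each fiber meets at most one of them.
Fix $\phi_0\in C_c^\infty(B(0,1))$ with $0\leq\phi_0\leq1$ and $\phi_0=1$ on $B(0,1/2)$.
We set
\[
\phi=\sum_{i=1}^K\phi_0\Bigl(\frac{x-x_i}\delta\Bigr),\qquad u_0=AQ\phi,\qquad h=S(t)Q\phi,\qquad h_1=S(t)\phi.
\]
Then \eqref{E:B0} holds.
Since $0\leq P\phi\leq c\sigma$, we have $0\leq h_1-h\leq c\sigma$, and in particular $h\geq-c\sigma$.
By \eqref{E:Morrey} with $R=D$,
\begin{equation}\label{E:hsup}
\|h(t)\|_\infty+\|h_1(t)\|_\infty\leq c\min\bigl\{1,V_0/V(\min\{\sqrt t,D\})\bigr\}.
\end{equation}
The right-hand side is at most $c\min\{1,\delta^2/t\}$ for $t\leq\e^2$ and at most $c\sigma^2$ for $t\geq\e^2$.
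Therefore
\begin{equation}\label{E:hcube}
(h^-)^3\leq c\sigma h^2,\qquad|h|^3\leq\chi_{\{t<\e^2\}}h_1^3+c\sigma h^2.
\end{equation}
Up to the time $\e^2|\log\sigma|/\gamma$ we use \eqref{E:hsup} and $\|h\|_2^2\leq cKV_0\|h\|_\infty$.
After that time we use \eqref{E:Decay}, \eqref{E:omega}, and $\sigma^2\geq\e$.
This gives
\begin{equation}\label{E:hL2}
A^3\|h\|_{2,2}^2\leq cA^3KV_0\delta^2|\log\sigma|=cKm|\log\sigma|.
\end{equation}
From \eqref{E:hsup} we also get $\int_0^{\e^2}\|h_1\|_\infty^2\,dt\leq c\delta^2$ and
\[
\|h_1\|_{3,3}^3\leq cKV_0\Bigl(\delta^2+V_0^2\int_{\e^2}^1t^{1-n}\,dt+K^2V_0^2\Bigr).
\]
The middle term in the bracket is at most $c\delta^2$ if $n\geq3$ and equals $2V_0^2\ell^2$ if $n=2$.
By \eqref{E:Par},
\begin{equation}\label{E:hL3}
\|A^3\delta^2h_1\|_{3,3}^3\leq c\theta_0^2Km.
\end{equation}
Finally, $\|h_1(t)-\phi\|_\infty\leq t\|\Delta\phi\|_\infty\leq ct/\delta^2$.
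Hence $h\geq1/2$ on the balls $B(x_i,\delta/2)$ for $t\leq\delta^2/c$, and
\begin{equation}\label{E:hpos}
A^3\int_0^{\e^2}\|h^+\|_3^3\,dt\geq Km/c.
\end{equation}

\textbf{Step 2:} we estimate $z=u-H$, where $H=Ae^{\lambda t}h$.
By Kato's inequality and \eqref{E:F1} with $U=0$, the function $\rho=e^{-\lambda t}|z|$ satisfies
\[
\partial_t\rho-\Delta\rho+\tfrac\lambda4\rho^3\leq C_1A^3|h|^3.
\]
Since $S(t-s)h_1(s)=h_1(t)$, we have
\[
G(t):=C_1A^3\int_0^{\min\{t,\e^2\}}S(t-s)\bigl(h_1(s)^3\bigr)\,ds\leq C_1A^3h_1(t)\int_0^{\e^2}\|h_1\|_\infty^2\,ds\leq CA^3\delta^2h_1(t).
\]
By \eqref{E:hcube}, $\rho_1=(\rho-G)^+$ satisfies $\partial_t\rho_1-\Delta\rho_1+\frac\lambda4\rho_1^3\leq CA^3\sigma h^2$ and $\rho_1(0)=0$.
Integrating and using \eqref{E:hL2}, we obtain
\begin{equation}\label{E:zB}
|z|\leq C(A^3\delta^2h_1+\rho_1),\qquad\|\rho_1\|_{\infty,1}+\|\rho_1\|_{3,3}^3\leq C\sigma|\log\sigma|Km.
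\end{equation}

\textbf{Step 3:} we prove \eqref{E:B1}.
As $\int u_0\,d\mu=0$, the equation gives
\[
\int u(t)\,d\mu=-\lambda\int_0^te^{\lambda(t-s)}\int u^3\,d\mu\,ds.
\]
The inequality $(x-y)^3\geq x^3/8-2y^3$ for $x,y\geq0$ shows that
\[
u^3\geq\tfrac18(H^+)^3-8(H^-)^3-8|z|^3.
\]
By \eqref{E:hcube}--\eqref{E:hL3} and \eqref{E:zB}, the last two terms have space-time integrals of size at most $C(\theta_0^2+\sigma|\log\sigma|)Km$.
For small $\sigma_0$ and $\theta_0$, \eqref{E:B1} follows from \eqref{E:hpos}, with $c_0$ independent of $\sigma_0$ and $\theta_0$.

\textbf{Step 4:} we prove \eqref{E:B2}.
Let $\e^2\leq t\leq2\e^2$.
Let $\Sigma$ be the union of the fibers over $\Gamma\cap\bigcup_iB(y_i,R\e)$, with $R$ large.
By \eqref{E:zB} and the second bound in \eqref{E:Gauss},
\[
\|z(t)\|_1\leq CKm,\qquad\int_{\Om\setminus\Sigma}|z(t)|\,d\mu\leq C(R^{-1}+\sigma|\log\sigma|)Km.
\]
We fix $R$ and $\sigma_0$ so that the last expression is at most $c_0Km/2$.
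Since $\int H\,d\mu=0$ and $P\chi_\Sigma=\chi_\Sigma$, \eqref{E:B1} gives $|\la Pz(t),\chi_\Sigma\ra|\geq c_0Km/2$.
Using $\|\psi-S(s)\psi\|_2\leq\sqrt s\|\nabla\psi\|_2$, we deduce
\[
c_0Km/2\leq CKm\|S(s)\chi_\Sigma\|_\infty+\sqrt s\,\mu(\Sigma)^{1/2}\|\nabla Pz(t)\|_2.
\]
Take $s=(R'\e)^2$ with $R\leq R'\leq D/\e$.
Then $\|S(s)\chi_\Sigma\|_\infty\leq c(R/R')^{n-1}$ by \eqref{E:Morrey}.
We fix $R'$ so large that the first term on the right is at most $c_0Km/4$, and then $\theta_0$ so small that $R'\leq D/\e$.
As $\mu(\Sigma)\leq CK\e^{n-1}$, we obtain
\[
\|\nabla Pz(t)\|_2\geq C^{-1}\e^{-1}m(K\e^{1-n})^{1/2}.
\]
We integrate the square over $(\e^2,2\e^2)$ and estimate $PH$ by \eqref{E:PSQ} to get \eqref{E:B2}.
\end{proof}

For $p<2$, the obstruction to (C2) is linear and comes from the curvature of $\Gamma$.

\begin{lemma}\label{L:Small}
Fix $\e$, $1\leq p<2$, and $A>0$.
Then $\|\nabla Pu[u_0]\|_{2,2}$ is unbounded on the set of bounded functions $u_0$ with $\M u_0=0$ and $\|u_0\|_p\leq A$.
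\end{lemma}

\begin{proof}[Proof of the necessity in Theorem \ref{T:Thr}]
We construct data along a sequence $\e\to0$ and put $u_0^\e=0$ for the other $\e$.
We will always have $\M u_0^\e=0$, so that $v=0$.

Suppose that $A_\e/\Theta_p$ is bounded below by a positive number along a sequence.
For a fixed $\theta\in(0,\theta_0]$ we apply Lemma \ref{L:Bump} with the following parameters:
\[
\begin{array}{l|ccc}
&\sigma&a&K\\\hline
p\geq3&\sigma_0&\theta\e^{1/3}&\lfloor\theta_0\e^{1-n}\rfloor\\
p<3,\ n\geq3&\sigma_0&\theta&\lfloor\e^{2-n}\rfloor\\
3/2\leq p<3,\ n=2&\sigma_0&\theta\ell^{-1/3}&\lfloor\ell\rfloor\\
p<3/2,\ n=2&\ell^{-1}&\theta&\lfloor\ell\rfloor
\end{array}
\]
In each row \eqref{E:Par} holds for small $\e$, $Km\asymp\theta^3$, and $\|u_0^\e\|_p\leq C\theta\Theta_p$.
For small $\theta$ the data thus obey the given bound.
But by \eqref{E:B1}, $\int_\Gamma g\M u^\e(t)$ stays below a fixed negative number for $t\in[\e^2,1]$.
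Since $\M u^\e$ is uniformly bounded away from $t=0$ by \eqref{E:Univ}, it does not tend to zero in distributions.
So both (C1) and (C2) fail.
This proves (i), the last assertion of the theorem, and (ii) for $p\geq6$.

Next let $2\leq p<6$, and suppose that $A_\e/\Theta_p^*\to\infty$ along a sequence.
Choose $B_\e\to\infty$ with $B_\e\leq\ell$ and $B_\e\Theta_p^*=o(A_\e)$.
We take $\sigma=\sigma_0$ and
\[
(a,K)=(\theta_0,\lfloor B_\e\e^{3-n}\rfloor)\quad\text{if }n\geq3,\qquad(a,K)=(B_\e\e^{1/6},1)\quad\text{if }n=2.
\]
For small $\e$, \eqref{E:Par} holds, $\|u_0^\e\|_p\leq CB_\e\Theta_p^*\leq A_\e$, and $\e\|u_0^\e\|_2\leq C$.
By \eqref{E:B2}, $\|\nabla Pu^\e\|_{2,2}\geq C^{-1}B_\e^{1/2}-C\to\infty$.
In view of \eqref{E:One}, $\M u^\e$ is unbounded in $Z_1$, so (C2) fails.
For $p<2$ the same conclusion follows from Lemma \ref{L:Small}, whatever $A_\e$ is.
\end{proof}

\subsection{Characterization of the limit at the critical size}

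\begin{lemma}\label{L:Prof}
Under the assumptions of the second part of Theorem \ref{T:Crit}, $d^\e$ converges in $L^1(\Gamma)^N$ to the function \eqref{E:Shift}.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:Crit}]
By \eqref{E:Key}, $H=e^{\lambda t}S(t)Qu_0^\e$ is bounded in the norm $\|\cdot\|_{3,6}$, and so $d^\e$ is bounded in $L^2(\Gamma)^N$.
Lemma \ref{L:Cri} (ii) shows that $Y=u^\e-H$ is bounded in $\|\cdot\|_X$ and $\|\cdot\|_{4,4}$, and that $\M u^\e$ is bounded in $Z_T$.

We examine the solution at time $t=\e$.
Since $\|H(\e)\|_2\leq C\omega(\e)\e^{-2/3}\to0$, the norm $\|u^\e(\e)\|_2$ is bounded.
We have $\partial_tY-\Delta Y+\lambda f(Y+H)=\lambda Y$ and $Y(0)=Pu_0^\e$.
For $\eta\in C^1(\Gamma)^N$ it follows that
\[
\la Y(\e),\bar\eta\ra=\la u_0^\e,\bar\eta\ra-\lambda\int_0^\e\la f(Y+H),\bar\eta\ra\,dt+O(\e^{1/2}).
\]
Here $\int_0^\e\|Y\|_3^3\,dt=O(\e^{1/4})$, so $f(Y+H)$ may be replaced by $f(S(t)Qu_0^\e)$ with an error $o(1)$.
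By \eqref{E:Decay} and \eqref{E:omega}, $\int_\e^1\|S(t)Qu_0^\e\|_3^3\,dt\to0$.
The integral therefore equals $\int_\Gamma gd^\e\cdot\eta+o(1)$.
We conclude that $\M u^\e(\e)\to v_0-\lambda d$ weakly in $L^2(\Gamma)^N$ along the given sequence.

Since $\Phi_\e(a)\leq\e|a|^2$, Theorem \ref{T:Conv} applies to the data $u^\e(\e)$.
It gives $\|u^\e(\e+\cdot)-\bar v\|_{2,2}\to0$, where $v(0)=v_0-\lambda d$.
Also, $\int_0^\e\|u^\e\|_2^2\,dt\leq c\e^{1/3}\|u^\e\|_{3,3}^2\to0$, and $v$ is continuous with values in $L^2$.
Hence $\|u^\e-\bar v\|_{2,2}\to0$.
Lemmas \ref{L:Red} (ii) and \ref{L:Prof} complete the proof.
\end{proof}

\section{Difference estimates}\label{S:Diff}

\subsection{Difference estimate on the surface}

\begin{proof}[Proof of Theorem \ref{T:Sur}]
In this proof $C$ has the form $ce^{c(1+\lambda)T}$.
Write $u^\e=U+H+z$ as in Lemma \ref{L:Pert}, with $\varphi=Pu_0^\e$ and $w=Qu_0^\e$.
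Then
\[
\M u^\e-v=\M(U-\bar v)+(\M1-1)v+\M PH+\M z.
\]
We apply \eqref{E:Ave}, \eqref{E:One}, \eqref{E:Miura}, \eqref{E:PSQ}, and the energy estimate for $v$ to the first three terms.
Since $\|v_0\|_{L^2(\Gamma)}\leq\|\M u_0^\e-v_0\|_{L^2(\Gamma)}+c\|u_0^\e\|_2$, they are bounded by the right-hand side of \eqref{E:Sur}.
It remains to estimate $\|z\|_X$.

Let $t_1=\e^{8/5}$.
We test the equation of $z$ with $z$, using \eqref{E:F1} for $t<t_1$ and \eqref{E:F2} for $t>t_1$.
With all integrals restricted to $(0,T)$, this gives
\[
\|z\|_X\leq C\Bigl\{\lambda\|H\|_{3,6}^3+\lambda\int_{t<t_1}\|U\|_6^2\|H\|_6\,dt+\Bigl(\lambda\int_{t>t_1}\|U\|_\infty^2\|H\|_2^2\,dt\Bigr)^{1/2}\Bigr\}.
\]
By \eqref{E:L1}, $\|U\|_6\leq C\|u_0^\e\|_6$.
Also, $\int_0^{t_1}\omega^{1/3}\,dt\leq c(\e^2+\e^{2/3}t_1^{5/6})\leq c\e^2$.
Hence \eqref{E:Decay} and \eqref{E:Key} bound the first two terms by $C\lambda\e^2\|u_0^\e\|_6^3$.
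For $t_1<t<T$ we have $\omega(t)\leq c\e^2t^{-1/2}$, and $\lambda\|U\|_\infty^2\leq(1+\lambda T)/t$ by \eqref{E:Univ}.
So the third term is at most $C\e^2t_1^{-1/2}\|u_0^\e\|_2\leq C\e\|u_0^\e\|_2$.
\end{proof}

\begin{remark}\label{R:Opt}
Let $T=1$, $v_0=\M u_0^\e$, and $\|u_0^\e\|_\infty\leq A$, where $1\leq A\leq\theta\e^{-2/3}$ with a small $\theta>0$.
Then \eqref{E:Sur} bounds the error by $C(\e A+\e^2A^3)$, and both terms are attained.
Lemma \ref{L:Bump} with $\sigma=\sigma_0$, $a=\sigma_0\e A$, and $K=\lfloor\theta_0\e^{1-n}\rfloor$ gives an error of at least $\e^2A^3/C$ in every geometry.
Next, let $\Gamma$ be the unit sphere, $g_0=0$, $g_1=1$, and $u_0^\e=A$.
Then $j=\M1$ is a constant with $j-1\asymp\e$.
Solving the two ODEs gives $(ju^\e)^{-2}-v^{-2}=(j^{-2}-1)(1-e^{-2\lambda t})$, so $|\M u^\e-v|\asymp\e A$ at $t=A^{-2}$.
\end{remark}

\subsection{Difference estimate in the thin domain}

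\begin{proof}[Proof of Theorem \ref{T:All}]
Write $u=u^\e$.
By \eqref{E:Univ} and \eqref{E:L2}, $\|u\|_{X(\tau/2,T)}\leq C\tau^{-1/2}$.
Since $f(Pu)$ is constant on fibers, \eqref{E:Mono} gives
\[
\la f(u),Qu\ra=\la f(u)-f(Pu),u-Pu\ra\geq0.
\]
We use \eqref{E:Qw} on $(\tau/2,\tau)$ with $G=\lambda(u-f(u))$.
If $\lambda\e^2\leq\gamma$ and $c_*=2/\gamma$, we get
\[
\|Qu(\tau)\|_2^2\leq C(e^{-\gamma\tau/\e^2}+\e^2)/\tau\leq C\e^2/\tau.
\]
Together with \eqref{E:One}, this shows that $\|u(\tau)-\bar v_\tau(\tau)\|_2\leq C\e\tau^{-1/2}$.
Now apply \eqref{E:Miura} from time $\tau$.
\end{proof}

\section{Proofs of auxiliary lemmas}\label{S:Aux}

\begin{proof}[Proof of Lemma \ref{L:Gauss}]
We use the following result of Saloff-Coste \cite{SC}.
On a complete Riemannian manifold with Ricci curvature bounded below, consider $m^{-1}\mathrm{div}(m\mathcal A\nabla)$, where $m$ and the symmetric tensor $\mathcal A$ are measurable and lie between positive constants.
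For $0<t\leq1$, its heat kernel is at most
\[
c\,\mathrm{vol}(B(x,\sqrt t))^{-1}\exp\bigl(-\mathrm{dist}(x,x')^2/(ct)\bigr),
\]
where the ball is geodesic and $c$ depends only on these bounds and the dimension.

The map $(y,s)\mapsto y+(\e g_0(y)+sg(y))\nu(y)$ is a $C^1$ diffeomorphism from $\Gamma\times(0,\e)$ onto $\Om$.
Its differential and the inverse of its differential are bounded uniformly in $\e$.
We pull back the Dirichlet form and Lebesgue measure and reflect them evenly in $s$.
The Neumann Laplacian becomes the restriction to even functions of an operator of the above type on $\Gamma\times(\R/2\e\mathbb Z)$.
We give $\Gamma$ a compatible smooth structure and a fixed smooth metric.
For the product metric, the curvature and ellipticity bounds are then uniform in $\e$, and balls of radius $R\leq1$ have volume comparable to $\e V(R)$.
Adding the kernels at $x'$ and at its mirror image, and multiplying by $\e$ to pass to $\mu$, we obtain the first bound in \eqref{E:Gauss}.

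The second bound follows by summing over dyadic annuli, since $V(2R)\leq2^nV(R)$.
For $t\leq R^2$ we get \eqref{E:Morrey} by summing the Gaussian over a grid of cubes of diameter $R$.
For $t>R^2$ we use the contractivity in $L^\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Small}]
Since $\Gamma$ is compact, some principal curvature $\kappa$ is nonzero at some $y_0\in\Gamma$.
Let $e$ be a corresponding unit principal direction, $\xi(y)=e\cdot y$, and $\vartheta=|\nabla\bar\xi|^2$.
Then $\bar\xi$ is of class $C^2$, and $\vartheta=(1-r\kappa)^{-2}$ is not constant on the fiber over $y_0$.
For $\eta\in C^1(\Gamma)$ supported near $y_0$ and large $k$, put
\[
b(s)=\bar\eta\,(Q\vartheta)e^{-s\vartheta},\qquad\tilde u(t)=b(k^2t)\cos(k\bar\xi),\qquad u_0=\tilde u(0).
\]
Then $\M u_0=0$ and $\|u_0\|_p\leq c\|\eta\|_{L^p(\Gamma)}$.
In what follows $C$ may depend on $\e$ and $\eta$, but not on $k$.

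For $t\leq k^{-2}$ we have $\nabla\tilde u=F+O(1)$ with $F=-kb\sin(k\bar\xi)\nabla\bar\xi$, and $\mathrm{div}F=\partial_t\tilde u+O(k)$.
We integrate by parts and use the trace inequality $\|\psi\|_{L^2(\partial\Om)}\leq C(k^{1/2}\|\psi\|_2+k^{-1/2}\|\nabla\psi\|_2)$ to get
\[
|\la\partial_t\tilde u,\psi\ra+\la\nabla\tilde u,\nabla\psi\ra|\leq C(k^{3/2}\|\psi\|_2+k^{1/2}\|\nabla\psi\|_2).
\]
The solution $u=u[u_0]$ is bounded uniformly in $k$, and hence so is its reaction term.
The energy method thus gives $\|u-\tilde u\|_{X(0,k^{-2})}\leq Ck^{-1/2}$.
Also, $\nabla P\tilde u=-k(Pb)\sin(k\bar\xi)\nabla\bar\xi+O(1)$, and $\sin^2(k\bar\xi)\to1/2$ weakly where $\nabla\bar\xi\neq0$.
Therefore
\[
\liminf_{k\to\infty}\|\nabla Pu\|_{2,2}^2\geq\frac12\int_0^1\!\!\int\vartheta\,\bar\eta^2\bigl|P\bigl((Q\vartheta)e^{-s\vartheta}\bigr)\bigr|^2\,d\mu\,ds.
\]
The function $P((Q\vartheta)e^{-s\vartheta})$ is the covariance of $\vartheta$ and $e^{-s\vartheta}$ on a fiber.
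It is continuous, and it is strictly negative over $y_0$ for $s>0$.
So the right-hand side is at least $c_\e\|\eta\|_{L^2(\Gamma)}^2$, with $c_\e>0$ independent of $\eta$.
Since $p<2$, we can make $\|\eta\|_{L^2(\Gamma)}$ arbitrarily large while keeping $c\|\eta\|_{L^p(\Gamma)}\leq A$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Prof}]
By \eqref{E:Key}, the map $\e^{2/3}u_0^\e\mapsto d^\e$ is Lipschitz from bounded sets of $L^3(\mu)$ into $L^1(\Gamma)$, uniformly in $\e$.
The map $W\mapsto d$ has the same property on profiles of mean zero, because $e^{s\partial_\zeta^2}$ decays exponentially on them.
By density we may thus assume that
\[
u_0^\e=\e^{-2/3}W^\e,\qquad W=\sum_{k=1}^{k_0}W_k(y)\cos k\pi\zeta,\qquad W_k\in C^1(\Gamma)^N.
\]
Constants may now depend on $W$.
Let $h=S(t)QW^\e$, and regard
\[
\tilde h=\sum_{k=1}^{k_0}W_k(y)\exp\Bigl(-\frac{k^2\pi^2t}{\e^2g(y)^2}\Bigr)\cos k\pi\zeta
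\]
as a function on $\Om$.
On each fiber $\partial_t\tilde h=\partial_r^2\tilde h$, and $\partial_r\tilde h$ vanishes at the ends.
Moreover, $|\partial_r\tilde h|\leq C/\e$, and the part of $\nabla\tilde h$ orthogonal to $\bar\nu$ is bounded.
Integrating by parts in $r$ and using $|\partial_rJ|\leq c$, we get
\[
|\la\partial_t\tilde h,\psi\ra+\la\nabla\tilde h,\nabla\psi\ra|\leq C(\e^{-1}\|\psi\|_2+\|\nabla\psi\|_2).
\]
Hence $\frac d{dt}\|h-\tilde h\|_2^2\leq\e^{-2}\|h-\tilde h\|_2^2+C$.
At $t=0$ the difference is $-PW^\e=O(\e)$.
So $\|h-\tilde h\|_2\leq C_R\e$ for $t\leq R\e^2$ and each fixed $R\geq1$.

Now $d^\e=\e^{-2}\int_0^1\M f(h)\,dt$, and both $h$ and $\tilde h$ are uniformly bounded.
The contribution of $t\leq R\e^2$ therefore converges in $L^1(\Gamma)$ to
\[
g^2\int_0^{R/g^2}\!\!\int_0^1f\bigl(e^{s\partial_\zeta^2}W\bigr)\,d\zeta\,ds.
\]
By \eqref{E:Decay} and \eqref{E:omega}, the rest has $L^1$-norm at most $C(e^{-2\gamma R}+\e^2\ell^2)$.
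We let $\e\to0$ and then $R\to\infty$.
\end{proof}

\end{document}
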